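\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\ecm}{\,e\,\mathrm{cm}}
\DeclareMathOperator{\erfc}{erfc}

\title{A light singlet as the dark matter portal of the MRSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the light-singlet scenario of the minimal R-symmetric supersymmetric model, Dirac neutralino dark matter has so far relied on a cancellation between $Z$ and squark exchange. We show that the same model has a solution without any cancellation. A higgsino loop gives the neutralino its mass and a pseudoscalar coupling $m_\chi/f$ to the singlet, which then serves as an annihilation resonance. For a 95.4 GeV singlet and a 46.5 GeV neutralino, the observed relic density is reached at a value of $f$ between 23 and 40 TeV. The spin-independent cross section stays below $7\times10^{-49}\,\mathrm{cm}^2$ even if all amplitudes add. For a doublet admixture of 5\%, the electron electric dipole moment is predicted to be $(2\text{--}3)\times10^{-30}\ecm$. We also show that the bound $M_B^D<55$ GeV associated with a light singlet does not survive complex couplings.
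\end{abstract}

\section{Motivation}

An unbroken U(1)$_R$ forbids Majorana gaugino masses. The minimal R-symmetric supersymmetric standard model (MRSSM) \cite{KPW} therefore pairs each gaugino with the fermion of an adjoint chiral superfield. For hypercharge this superfield is a gauge singlet, and its scalar component may be the lightest Higgs boson.

This possibility was developed by Diessner, Kalinowski, Kotlarski and St\"ockinger \cite{DKKS} and reviewed by Kalinowski \cite{K18}. They found that it requires a soft singlet mass $m_S<100$ GeV and a Dirac bino mass $M_B^D<55$ GeV, so that the lightest supersymmetric particle (LSP) is a light Dirac bino-singlino. Its relic density is correct on the $Z$ resonance or with a light right-handed stau. Its scattering on xenon is small enough near $m_{\tilde q}^2\approx4.8\mu_u^2$, where $Z$ and squark exchange cancel.

The most recent study of the scenario \cite{KK} places the singlet at 95.4 GeV, reports that the earlier benchmark points are excluded, and proposes two new ones, BMP7 and BMP8. They use the same two annihilation channels and the same cancellation. The LZ limit has since reached $2.2\times10^{-48}\,\mathrm{cm}^2$ \cite{LZ}. As shown in Section~\ref{sec:dm}, BMP7 now needs the amplitudes to cancel to better than 2\%, while the stau of BMP8 induces a magnetic moment in conflict with xenon data. Splitting the LSP into two Majorana states removes the elastic vector scattering \cite{Goodsell,LeeYoun}, but it breaks the R-symmetry. It is thus worth asking whether the exactly R-symmetric model offers another solution.

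\section{Introduction}

We use the Lagrangian of Refs.~\cite{DKKS,K18}, with no new fields or operators. The triplet couplings $\Lambda_{d,u}$ are set to zero. Apart from the usual Yukawa couplings, the superpotential is then
\begin{equation}
W=X_d\,\hat R_d\cdot\hat H_d+X_u\,\hat R_u\cdot\hat H_u,\qquad X_i=\mu_i+\lambda_i\hat S .
\label{eq:W}
\end{equation}
The soft terms are the scalar masses $m_S^2$, $m_T^2$, $m^2_{H_i}$, $m^2_{R_i}$, the sfermion and octet masses, $B_\mu$, and the Dirac mass operators. For the bino the latter reads
\begin{equation}
\mathcal L\supset-M_B^D\,(\tilde B\tilde S-\sqrt2\,\mathcal D_BS)+\text{h.c.}
\end{equation}
We write $S=\langle S\rangle+(\phi_S+i\sigma_S)/\sqrt2$. The vacuum values of $X_{d,u}$, denoted by the same symbols, are the higgsino masses and are chosen positive. We take $M_B^D$ and $\lambda_d$ real and allow $\lambda_u$ to be complex. Numerically $v=246.2$ GeV and $g_1=0.36$.

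Two effects that play no role in Refs.~\cite{DKKS,K18,KK} change the picture. An imaginary part of $\lambda_u$ mixes $\sigma_S$ with the SM-like Higgs boson. A loop of down-type higgsinos couples $\sigma_S$ to the LSP, and this coupling does not decouple for heavy higgsinos. The LSP can then annihilate through the light singlet itself. The relic density no longer constrains the higgsino and squark masses that control the tree-level vector scattering, and these particles can simply be heavy.

Each quantity below is derived analytically at the first order at which it appears. We assume a standard thermal history. The doublet entry of the Higgs mass matrix is treated as an input, for the reason given in Section~\ref{sec:lhc}.

The ingredients have precedents. Dirac gaugino masses from loops of charged fields coupled to the adjoint are familiar from gauge mediation \cite{FNW,BG}. A pseudo-Goldstone mediator with coupling $m_\chi/f$ is the axion portal of Ref.~\cite{NT}. Pseudoscalar Higgs portals are known to evade direct detection \cite{LSZ}, and pseudoscalar resonances were discussed together with CP-violating Higgs mixing and electric dipole moments (EDMs) in Ref.~\cite{FR}. The new result is that the MRSSM Higgs sector produces this whole structure by itself, and that it makes the light-singlet scenario compatible with LZ.

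\section{The MRSSM with a light singlet}
\label{sec:model}

Consider first the limit used in Ref.~\cite{K18}: large $m_A$ and $\tan\beta$, and a heavy triplet. The singlet enters the potential through
\begin{equation}
m_S^2|S|^2+|X_u|^2|H_u|^2+\tfrac12\left(2\sqrt2M_B^D\,\mathrm{Re}\,S+\tfrac12g_1|H_u|^2\right)^2 .
\end{equation}
In the basis $(\phi_u,\phi_S,\sigma_S)$ the mass-squared matrix is
\begin{equation}
\mathcal M=\begin{pmatrix}
m_h^2 & v\,(g_1M_B^D+\sqrt2X_u\,\mathrm{Re}\,\lambda_u) & -\sqrt2\,vX_u\,\mathrm{Im}\,\lambda_u\\
\cdot & 4(M_B^D)^2+m_\sigma^2 & 0\\
\cdot & 0 & m_\sigma^2
\end{pmatrix},
\label{eq:M}
\end{equation}
where $m_h^2$ includes the radiative corrections to the doublet entry and $m_\sigma^2=m_S^2+|\lambda_u|^2v^2/2$.

For real $\lambda_u$ the field $\sigma_S$ decouples, and the upper block gives the known bound on $M_B^D$. If instead $\mathrm{Re}\,\lambda_u=-g_1M_B^D/(\sqrt2X_u)$, it is $\phi_S$ that decouples. The remaining eigenstates are
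\begin{equation}
H_1=c_\theta\,\sigma_S+s_\theta\,\phi_u,\qquad H_2=-s_\theta\,\sigma_S+c_\theta\,\phi_u,
\end{equation}
with masses $m_1<m_2$ and
\begin{equation}
\sqrt2\,vX_u|\mathrm{Im}\,\lambda_u|=|s_\theta c_\theta|\,(m_2^2-m_1^2).
\label{eq:theta}
\end{equation}
The state $H_1$ couples to SM particles as a CP-even Higgs boson of relative strength $s_\theta$. Any $m_1$ and $\theta$ can be obtained for any $M_B^D$, by choosing $m_S^2$, $\mathrm{Im}\,\lambda_u$ and $m_h^2$. Thus a light singlet-like Higgs boson does not by itself imply a light neutralino once the couplings are complex.

We now turn to the coupling of $\sigma_S$ to the LSP. For either Higgs sector, with $Y$ the hypercharge of $H$, the fermion interactions are
\begin{equation}
\mathcal L=-X\tilde R\tilde H-\lambda\tilde S(\tilde RH+R\tilde H)-\sqrt2g_1Y\tilde B\,(H^\dagger\tilde H-R^\dagger\tilde R)+\text{h.c.}
\end{equation}
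Exchange of a higgsino with Euclidean momentum $k$ gives
\begin{equation}
\mathcal L_{\rm eff}=\frac{\sqrt2g_1Y\lambda X^*}{k^2+|X|^2}\,\bigl(|H|^2-|R|^2\bigr)\tilde B\tilde S+\text{h.c.}
\label{eq:Leff}
\end{equation}
At $k=0$ this is the usual seesaw correction to the LSP mass. Closing the scalar lines, for both components of each doublet, gives the one-loop mass
\begin{equation}
\delta M=-2\sqrt2g_1Y\lambda X^*\int\!\frac{d^4k}{(2\pi)^4}\,\frac1{k^2+|X|^2}
\left[\frac1{k^2+M_H^2}-\frac1{k^2+M_R^2}\right].
\end{equation}
Here $M_H^2=m_H^2+|X|^2$ and $M_R^2=m_R^2+|X|^2$. The singlino has no other interactions, so there are no further one-loop graphs. The integral is finite. For the down sector, $Y=-1/2$, it gives
\begin{equation}
\delta M=\frac{\sqrt2\,g_1\lambda_dX_d^*}{16\pi^2}\,F,\qquad
F=\frac{r_R\ln r_R}{r_R-1}-\frac{r_H\ln r_H}{r_H-1},\qquad r_{H,R}=\frac{M_{H,R}^2}{|X_d|^2}.
\label{eq:dM}
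\end{equation}
Mixing of $H_d$ with the light doublet corrects this by terms of order $\cos^2\beta$.

To first order, $\sigma_S$ changes only the phase of $X_d$, by $\sigma_S/f$, where
\begin{equation}
f=\frac{\sqrt2X_d}{\lambda_d}.
\end{equation}
Since $F$ depends only on $|X_d|$, Eq.~\eqref{eq:dM} contains a purely pseudoscalar coupling. Up to the sign convention for $\sigma_S$,
\begin{equation}
\mathcal L=-m_\chi\bar\chi\chi-y\,\sigma_S\,\bar\chi i\gamma_5\chi,\qquad
m_\chi=M_B^D+\delta M,\qquad y=\frac{\delta M}{f}=\frac{g_1\lambda_d^2F}{16\pi^2}.
\label{eq:y}
\end{equation}
The coupling $y$ is unchanged when all heavy masses are scaled up together.

From here on we set $M_B^D=0$. The LSP mass is then entirely radiative and
\begin{equation}
y=m_\chi/f .
\label{eq:GT}
\end{equation}
This limit is protected by a symmetry. For $M_B^D=\mu_d=\lambda_u=\Lambda_d=0$ the model is invariant under $\hat S\to e^{i\alpha}\hat S$, $\hat R_d\to e^{-i\alpha}\hat R_d$. The field $\sigma_S$ is the Goldstone boson of this U(1), and Eq.~\eqref{eq:GT} is its Goldberger--Treiman relation.

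It remains to show that the required vacuum exists. At $\lambda_u=0$ and for real $\mu_d$, the one-loop singlet potential \cite{CW} is
\begin{equation}
V=\frac{m_S^2}{\lambda_d^2}\,|X-\mu_d|^2+U(u),\qquad X=\mu_d+\lambda_dS,\qquad u=|X|^2,
\end{equation}
where
\begin{equation}
U(u)=\frac{w(m_{H_d}^2+u)+w(m_{R_d}^2+u)-2w(u)}{16\pi^2},\qquad
w(z)=z^2\left(\ln\frac z{Q^2}-\frac32\right).
\end{equation}
The point $X=X_d$, $u_0=X_d^2$, is stationary, with $\sigma_S$ mass $m_\sigma$, if
\begin{equation}
m_\sigma^2=m_S^2+\lambda_d^2U'(u_0)=\frac{m_S^2\,\mu_d}{X_d}.
\label{eq:tad}
\end{equation}
For any chosen $X_d$ and $m_\sigma$, the first equality fixes $m_S^2$ and the second fixes $\mu_d$. The mass $m_\sigma$ vanishes with the symmetry-breaking parameter $\mu_d$, so it can naturally be small.

Inserting Eq.~\eqref{eq:tad} into the potential gives
\begin{equation}
V-V(X_d)=\frac{m_\sigma^2}{\lambda_d^2}|X-X_d|^2+\Bigl[U(u)-U(u_0)-U'(u_0)(u-u_0)\Bigr].
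\label{eq:Vpos}
\end{equation}
For positive soft masses $m^2_{H_d}$ and $m^2_{R_d}$ one has $U''=\ln(r_Hr_R)/8\pi^2>0$ at every $u$. The bracket is therefore non-negative, and $X_d$ is the global minimum of the one-loop singlet potential. Expanding Eq.~\eqref{eq:Vpos} gives the mass of the real component,
\begin{equation}
m_\phi^2=m_\sigma^2+\frac{\lambda_d^2X_d^2}{4\pi^2}\ln(r_Hr_R).
\label{eq:mphi}
\end{equation}
It will be a few TeV, so $\phi_S$ decouples without any condition on $\mathrm{Re}\,\lambda_u$.

A small $\lambda_u$ adds the mixing of Eq.~\eqref{eq:theta} and a tadpole. At fixed $X_d$ the parameter $\mu_d$ enters $V$ only through a term linear in the singlet. The tadpole is therefore absorbed by a complex shift of $\mu_d$.

\section{The light singlet at the LHC and in EDM searches}
\label{sec:lhc}

To be definite we consider a one-parameter family of points, labelled by $f$:
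\begin{equation}
\begin{gathered}
m_1=95.4\GeV,\quad m_2=125.2\GeV,\quad s_\theta^2=0.05,\quad m_\chi=46.5\GeV,\\
\tan\beta=20,\quad M_{H}=3X_d,\quad M_{R}=10X_d,\quad X_u=M_{R_u}=30\TeV .
\end{gathered}
\label{eq:BM}
\end{equation}
Here $M_{H,R}$ refer to the down sector. The left-handed sleptons have mass $m_L=1.8$ TeV, the wino 20 TeV, and all other sfermions and coloured states 50 TeV.

Equation~\eqref{eq:dM} gives $F=2.18$ and $\lambda_dX_d=6.62$ TeV, and Eq.~\eqref{eq:mphi} gives $m_\phi=2.7$ TeV. The mixing angle requires $|\mathrm{Im}\,\lambda_u|=1.4\times10^{-4}$; we take $\mathrm{Re}\,\lambda_u=0$. The diagonal entries must be $m_\sigma=97.1$ GeV and $m_h=123.9$ GeV. Further parameters are listed in the Appendix.

We do not compute $m_h$, because it can be adjusted independently of everything else. Stops at 50 TeV give a few GeV more than is needed, as in the MSSM at large $\tan\beta$ \cite{BGSS}. Triplet exchange lowers $m_h^2$ at tree level by
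\begin{equation}
m_W^2\,\frac{4(M_W^D)^2}{4(M_W^D)^2+m_T^2},
\end{equation}
which varies continuously between zero and $m_W^2$. The triplet vacuum value stays below $g_2v^2/(8M_W^D)\approx0.25$ GeV and is harmless for the $\rho$ parameter.

All signal strengths of $H_2$ equal $c_\theta^2=0.95$, within two standard deviations of the LHC measurements \cite{HiggsLHC}. Those of $H_1$ are close to $0.05$, below the LEP limit \cite{LEP}. This value is $1.2\sigma$ below the LEP $b\bar b$ excess quoted in Ref.~\cite{KK}, and it does not account for the diphoton excess discussed there. For $f\ge23$ TeV,
\begin{equation}
\Gamma(H_2\to\chi\bar\chi)=\frac{y^2s_\theta^2m_2}{8\pi}\sqrt{1-\frac{4m_\chi^2}{m_2^2}}<7\times10^{-7}\GeV,
\end{equation}
so the invisible branching ratio is below $2\times10^{-4}$. The sleptons lie well above the LHC limit of about 700 GeV \cite{sleptons}, and the other new charged or coloured states are heavier than 10 TeV.

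The strongest laboratory constraint is the electron EDM. The states $H_{1,2}$ couple as scalars to the electron and as pseudoscalars to the charged down-type higgsino, which generates Barr--Zee graphs \cite{BZ}. Take a scalar of mass $m$ with couplings $(m_e/v)\kappa_e\,\bar ee$ and $(X/v)\tilde\kappa\,\bar\psi i\gamma_5\psi$, where $\psi$ is a colourless fermion of unit charge and mass $X\gg m$. The photon graph is \cite{BHZ}
\begin{equation}
\frac{d_e}{e}=\frac{\alpha\,m_e}{16\pi^3v^2}\,\kappa_e\tilde\kappa\left(\ln\frac{X^2}{m^2}+2\right).
\end{equation}
Here $\kappa_e\tilde\kappa=\pm s_\theta c_\theta\,v/f$, with opposite signs for $H_1$ and $H_2$. Their sum is
\begin{equation}
|d_e|=\frac{e\,\alpha\,m_e}{16\pi^3vf}\,|s_\theta c_\theta|\ln\frac{m_2^2}{m_1^2}
=2.1\times10^{-30}\ecm\times\frac{34\TeV}{f},
\label{eq:de}
\end{equation}
where the number refers to Eq.~\eqref{eq:BM}. The $Z$ graph is suppressed by $1-4s_W^2$ and changes this by a few per cent. The limit $|d_e|<4.1\times10^{-30}\ecm$ \cite{JILA} requires $f>17$ TeV.

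\section{The light singlet and dark matter}
\label{sec:dm}

The LSP annihilates in an $s$-wave through $H_1$. With $\delta=m_1/m_\chi-2>0$, the relevant widths are
\begin{equation}
\Gamma_\chi=\frac{y^2c_\theta^2m_1}{8\pi}\sqrt{1-\frac{4m_\chi^2}{m_1^2}},\qquad
\Gamma_{\rm SM}=s_\theta^2\,\Gamma_h(m_1),\qquad
\Gamma_{\rm eff}=\frac{\Gamma_\chi\Gamma_{\rm SM}}{\Gamma_\chi+\Gamma_{\rm SM}} .
\end{equation}
The SM Higgs width is $\Gamma_h(95.4\GeV)\approx2.3$ MeV \cite{YR}. For Eq.~\eqref{eq:BM} we have $\delta=0.0516$. The total width, about 0.1 MeV, is far smaller than both the temperature and $m_1-2m_\chi$, so the narrow-width thermal average \cite{GG} applies:
\begin{equation}
\langle\sigma v\rangle=\frac{\pi^2m_1^2\,\Gamma_{\rm eff}}{2m_\chi^4T}\,\frac{K_1(m_1/T)}{K_2(x)^2}
=2\pi^{3/2}\Bigl(1+\frac\delta2\Bigr)^{3/2}\frac{\Gamma_{\rm eff}}{m_\chi^3}\,x^{3/2}e^{-\delta x}\,\rho(x).
\label{eq:sv}
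\end{equation}
Here $x=m_\chi/T$. The factor $\rho(x)<1$ collects the relativistic corrections, and $\rho>0.88$ for $x\ge28$. Non-resonant annihilation is negligible during freeze-out.

Resonant freeze-out can be sensitive to the loss of kinetic equilibrium \cite{Binder}, and the left-handed sleptons are kept at 1.8 TeV to prevent this. As derived in the Appendix, scattering on leptons relaxes the LSP temperature at a rate
\begin{equation}
\gamma\approx70\,(T/\mathrm{GeV})^4\,H ,
\label{eq:gamma}
\end{equation}
where $H$ is the Hubble rate. Thus $\gamma/H\approx1400$ at $x=22$ and $\gamma/H\approx17$ at $x=66$.

The yield $Y$ of $\chi$, equal to that of $\bar\chi$, then obeys
\begin{equation}
Y'=-k\,(Y^2-Y_{\rm eq}^2),\qquad
k=\sqrt{\frac{\pi g_*}{45}}\,\frac{M_{\rm Pl}m_\chi\langle\sigma v\rangle}{x^2},\qquad
Y_{\rm eq}=\frac{45\,x^2K_2(x)}{2\pi^4h_*},
\label{eq:Boltz}
\end{equation}
and $\Omega h^2=5.49\times10^8\,(m_\chi/\mathrm{GeV})\,Y_\infty$. Define $\mathcal K(a,b)=\int_a^bk\,dx$. From Eq.~\eqref{eq:sv},
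\begin{equation}
\mathcal K(a,b)=\sqrt{\frac{\pi}{45}}\;\overline{g_*^{1/2}\rho}\;
\frac{2\pi^2(1+\delta/2)^{3/2}M_{\rm Pl}\Gamma_{\rm eff}}{m_\chi^2\sqrt\delta}
\Bigl[\erfc\sqrt{\delta a}-\erfc\sqrt{\delta b}\Bigr],
\label{eq:K}
\end{equation}
where the bar denotes a weighted mean over the interval.

The usual freeze-out approximation is $Y_\infty\approx1/\mathcal K(x_f,\infty)$, where $kY_{\rm eq}=1$ at $x_f\approx22.5$. For $\delta\ll1$ and $\Gamma_\chi\ll\Gamma_{\rm SM}$, and with $y=m_\chi/f$, the LSP mass drops out:
\begin{equation}
\int_{x_f}^\infty\frac{\langle\sigma v\rangle}{x^2}\,dx\approx\frac{\pi c_\theta^2}{2f^2}\,\erfc\sqrt{\delta x_f}.
\end{equation}
The observed $\Omega h^2=0.120$ \cite{Planck} requires this integral to be $1.6\times10^{-10}\GeV^{-2}$, for $g_*^{1/2}=8.9$. Hence
\begin{equation}
f\approx99\TeV\times c_\theta\,\Bigl[\erfc\sqrt{\delta x_f}\Bigr]^{1/2}.
\label{eq:f}
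\end{equation}
This gives $f\approx34$ TeV for Eq.~\eqref{eq:BM}.

The existence of a solution does not depend on the freeze-out approximation. Fix $a$ in the non-relativistic regime, where $Y_{\rm eq}$ decreases and $Y\ge Y_{\rm eq}$. Dropping the source term in Eq.~\eqref{eq:Boltz} gives $(1/Y)'\le k$. For $x\ge a$, the difference $\Delta=Y-Y_{\rm eq}(a)$ obeys $\Delta'\le-k\Delta^2$ whenever it is positive. Integrating the two inequalities gives, for any $b>a$,
\begin{equation}
\left[\frac1{Y_{\rm eq}(a)}+\mathcal K(a,\infty)\right]^{-1}\le Y_\infty\le Y_{\rm eq}(a)+\frac1{\mathcal K(a,b)} .
\label{eq:bracket}
\end{equation}
For Eq.~\eqref{eq:BM}, the coefficient of $\overline{g_*^{1/2}\rho}\,\Gamma_{\rm eff}\,[\dots]$ in Eq.~\eqref{eq:K} is $1.347\times10^{17}\GeV^{-1}$. We use the conservative ranges $8.5<g_*^{1/2}<9.4$ for $22\le x\le66$ and $70<h_*<85$ for $22\le x\le28$ \cite{Borsanyi}. At later times $g_*^{1/2}$ stays below 9.4.

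At $f=23$ TeV we have $\Gamma_{\rm eff}=3.19\times10^{-6}$ GeV. We apply the upper bound with $a=28$ and $b=66$, which uses only the period of kinetic equilibrium. The square bracket in Eq.~\eqref{eq:K} is $0.080$, so $\mathcal K>2.57\times10^{11}$. With $Y_{\rm eq}(28)<4.6\times10^{-13}$ this gives
\begin{equation}
\Omega h^2<0.112\qquad(f=23\TeV).
\end{equation}
The residual lag of the LSP temperature changes $k$ by a fraction of about $(\delta x-3/2)H/\gamma$. This lowers $\mathcal K$ by less than 4\%, which is within the margin.

At $f=40$ TeV we have $\Gamma_{\rm eff}=1.08\times10^{-6}$ GeV. We apply the lower bound with $a=22$. The square bracket is $0.132$, so $\mathcal K<1.81\times10^{11}$. With $1/Y_{\rm eq}(22)<10^{10}$ this gives
\begin{equation}
\Omega h^2>0.13\qquad(f=40\TeV).
\end{equation}
After kinetic decoupling the LSP gas is colder than the plasma and further from resonance, which only strengthens this bound. By continuity, $\Omega h^2=0.120$ is attained for some
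\begin{equation}
23\TeV<f<40\TeV .
\label{eq:range}
\end{equation}
The whole interval satisfies the EDM constraint of Section~\ref{sec:lhc}.

For direct detection, let $c_{p,n}$ be the coefficients of the coherent $\chi$--nucleon contact interaction. The cross section to be compared with the experimental limit is
\begin{equation}
\sigma_{\rm SI}=\frac{\mu_{\chi n}^2}{\pi}\,c^2,\qquad c=\frac{Zc_p+(A-Z)c_n}{A},
\end{equation}
with $Z=54$ and $A=131.3$. The lowest point of the LZ curve corresponds to $|c|<1.45\times10^{-10}\GeV^{-2}$. We now bound each contribution in modulus, using the least favourable value $f=23$ TeV.

\emph{$Z$ exchange.} The bino has an $\tilde R_u$ admixture $g_1v/(2X_u)$. This gives $|c_n|=g_1^2/(16X_u^2)$ and $c_p=-(1-4s_W^2)c_n$. The down-type admixtures, $v_d/f$ and $g_1v_d/(2X_d)$, change the amplitude by at most 16\%.

\emph{Squark exchange.} A squark of hypercharge $Y_q$ gives a vector coupling to its quark of modulus $g_1^2Y_q^2/(4m_{\tilde q}^2)$. Adding the moduli gives $|c|\le0.222\,g_1^2/m_{\tilde q}^2$. As a check, keeping the signs and cancelling against $Z$ exchange reproduces the relation $m_{\tilde q}^2\approx4.8\mu_u^2$ of Ref.~\cite{K18} to within a few per cent.

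\emph{Charge radius.} Slepton exchange gives a chiral four-fermion operator with coefficient $G=g_1^2/(4m_L^2)=1.0\times10^{-8}\GeV^{-2}$. Its vector part, $G/4$, mixes with the photon through a lepton loop \cite{IW}. At leading logarithmic order,
\begin{equation}
|c_p|=\frac{\alpha G}{12\pi}\sum_{\ell=e,\mu,\tau}\ln\frac{m_L^2}{\max(m_\ell^2,q^2)} .
\end{equation}
The sum is below 57 for momentum transfers $q>20$ MeV.

\emph{Dipole moments.} The Appendix gives
\begin{equation}
|\mu_\chi|\lesssim8\times10^{-9}\GeV^{-1}=2.7\times10^{-11}\mu_B,\qquad |d_\chi|\lesssim4\times10^{-25}\ecm .
\label{eq:dipnum}
\end{equation}
Only the term $|c_p|=e|\mu_\chi|/(2m_\chi)$ of the dipole amplitude interferes with the contact interaction.

\emph{Higgs exchange.} Equation~\eqref{eq:Leff} gives a scalar coupling $g_1v\cos^2\beta/f\approx10^{-5}$ to the doublet. The smaller terms listed in the Appendix raise the total to at most $1.3\times10^{-5}$. Multiplying by $0.3\,m_N/(vm_1^2)$ bounds $|c|$. The pseudoscalar coupling $y$ gives an amplitude suppressed by $q/(2m_\chi)$, equivalent to $|c|\sim10^{-14}\GeV^{-2}$.

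\begin{table}[t]
\centering
\begin{tabular}{lc}
\toprule
Contribution & Bound on $|c|$ in $10^{-11}\GeV^{-2}$\\
\midrule
$Z$ exchange & 0.7\\
Squark exchange & 1.2\\
Charge radius from left-handed sleptons & 4.6\\
Magnetic moment, interfering part & 1.1\\
Scalar Higgs exchange & 0.2\\
\midrule
Sum of moduli & 7.8\\
LZ limit & 14.5\\
\bottomrule
\end{tabular}
\caption{Coherent scattering amplitudes on xenon for Eq.~\eqref{eq:BM} and $f\ge23$ TeV. Loops of the remaining heavy states contribute a few times $10^{-13}\GeV^{-2}$ each.}
\label{tab:dd}
\end{table}

The results are collected in Table~\ref{tab:dd}. Even if all amplitudes interfere constructively,
\begin{equation}
\sigma_{\rm SI}<7\times10^{-49}\,\mathrm{cm}^2,
\label{eq:SI}
\end{equation}
which is a factor of three below LZ. Making the squarks or the up-type higgsino heavier only lowers this bound. The largest entry comes from the sleptons, whose only role is to maintain kinetic equilibrium.

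The dipole moments in Eq.~\eqref{eq:dipnum} are about 18 and 30 times below the tightest PandaX limits, $4.8\times10^{-10}\mu_B$ and $1.2\times10^{-23}\ecm$ \cite{PandaXem}. The spin-independent limit of LZ is 17 times stronger than that from the same PandaX exposure \cite{PandaX}. Rescaling by this factor, we estimate that the dipoles add less than 10\% of the rate allowed by LZ. Spin-dependent $Z$ exchange is smaller than its limit by many orders of magnitude.

Annihilation today takes place below the resonance:
\begin{equation}
\sigma v=2m_\chi\,y^2s_\theta^2c_\theta^2\,\Gamma_h(2m_\chi)
\left[\frac1{m_1^2-4m_\chi^2}-\frac1{m_2^2-4m_\chi^2}\right]^2+\frac{6G^2m_\chi^2}{8\pi}
<3\times10^{-30}\,\mathrm{cm^3/s}.
\end{equation}
The last term is slepton exchange. The total is four orders of magnitude below the canonical thermal value, so indirect searches give no constraint.

The same formulae allow a comparison with the benchmark points of Ref.~\cite{KK}. BMP7 has a higgsino at 717 GeV. Its $Z$ exchange alone gives $|c|\approx9\times10^{-9}\GeV^{-2}$, sixty times the LZ limit. BMP8 has $m_\chi=42.65$ GeV and $m_{\tilde\tau_R}=124.7$ GeV. The known slepton-loop moment \cite{KMS} is
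\begin{equation}
|\mu_\chi|=\frac{e\,y_{\tilde\ell}^2}{32\pi^2m_\chi}\left(z\ln\frac z{z-1}-1\right),\qquad
z=\frac{m_{\tilde\ell}^2}{m_\chi^2},\qquad y_{\tilde\ell}^2=2g_1^2Y_\ell^2 .
\label{eq:KMS}
\end{equation}
It equals $1.2\times10^{-9}\mu_B$ for that point. By Eq.~\eqref{eq:dip}, the higgsino loops can remove at most $0.35\times10^{-9}\mu_B$. The remainder is almost twice the PandaX limit in this mass range, and squark exchange cannot cancel it.

\section{Summary and outlook}

The light-singlet scenario of the MRSSM has a third dark matter solution, besides the $Z$ resonance and the light stau. The light state is the pseudo-Goldstone component of the singlet, which acquires Higgs-like couplings through $\mathrm{Im}\,\lambda_u$. One higgsino loop supplies both the LSP mass and the coupling needed for resonant annihilation. The observed relic density is obtained with exact R-symmetry and heavy squarks, and direct detection is satisfied without destructive interference. All quantities are continuous in $M_B^D$, so the solution is not confined to $M_B^D=0$.

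The solution has costs. The higgsinos lie above 10 TeV, so the electroweak scale is fine-tuned. The LSP mass must lie a few per cent below $m_1/2$, a condition comparable to that of the $Z$ resonance. We have not treated $\delta\lesssim0.03$ or much heavier sleptons, for which a phase-space calculation of freeze-out is needed.

In return the solution is predictive, because the same scale $f$ controls the relic density and the electron EDM. Combining Eqs.~\eqref{eq:de} and \eqref{eq:f} for $m_1=95.4$ GeV gives
\begin{equation}
|d_e|\approx3.3\times10^{-30}\ecm\times\frac{|s_\theta|}{\bigl[\erfc\sqrt{\delta x_f}\bigr]^{1/2}} .
\end{equation}
For $s_\theta^2=0.05$ the present limit implies $m_\chi\gtrsim45.5$ GeV. The interval \eqref{eq:range} corresponds to $|d_e|=(1.8\text{--}3.1)\times10^{-30}\ecm$, up to higher-order corrections that we estimate at 10--20\%. ACME III aims at a sensitivity ten times better than the current one \cite{ACME}, which would either observe this signal or exclude the points of Eq.~\eqref{eq:BM}. An $e^+e^-$ Higgs factory could measure $m_1$ and $s_\theta$ directly and so test the relation itself.

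\section*{Appendix}

\paragraph{Dipole moments.}
Consider a loop with a charged fermion of mass $X$ and a charged scalar of mass $M$, which couple to the two chiralities of $\chi$ with strengths $y_L$ and $y_R$. The standard chirality-flipping moment (see e.g.\ Ref.~\cite{HNN}) has modulus
\begin{equation}
\frac{e\,|y_Ly_R|\,X}{16\pi^2}\int_0^1\frac{t^2+t(1-t)}{tX^2+(1-t)M^2}\,dt .
\end{equation}
The two terms in the numerator come from photon emission by the fermion and by the scalar. Here $|y_Ly_R|=g_1|\lambda|/\sqrt2$. Exchanging $H$ and $R$ reverses both the bino coupling and the charge in the loop, so the two scalar loops add. Up to signs,
\begin{equation}
\mu_\chi+i\,d_\chi=\frac{e\,g_1\lambda X^*}{16\sqrt2\,\pi^2|X|^2}\,\bigl[p(r_H)+p(r_R)\bigr],\qquad
p(r)=\frac{r\ln r-r+1}{(r-1)^2}\le1 .
\label{eq:dip}
\end{equation}
In the supersymmetric limit $p(1)=1/2$, and Eq.~\eqref{eq:dip} agrees with the threshold correction $\propto\ln X$ to the gauge kinetic function.

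The down-sector moment has the same phase as $\delta M$, so it is purely magnetic. Its size is $0.221\,eg_1/(16\pi^2f)$, at most $6.7\times10^{-9}\GeV^{-1}$. By Eq.~\eqref{eq:KMS}, the three left-handed sleptons add at most $1.4\times10^{-9}\GeV^{-1}$.

The up sector has $r_H=0$, $r_R=1$ and imaginary $\lambda_u$. It gives a direct electric moment of $3.4\times10^{-12}\GeV^{-1}$. It also adds an imaginary mass of 0.013 GeV, which rotates the phase of $m_\chi$ by $2.9\times10^{-4}$. This converts $2.3\times10^{-12}\GeV^{-1}$ of the magnetic moment into an electric one. Adding the moduli gives Eq.~\eqref{eq:dipnum}.

\paragraph{Residual scalar couplings.}
The phase rotation just mentioned gives $\sigma_S$ a scalar coupling to the LSP below $6\times10^{-7}$. The heavy field $\phi_S$ has a scalar coupling $\partial\,\delta M/\partial\phi_S\approx0.8\,y$. Its mixing term with the light doublet is at most
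\begin{equation}
\sqrt2\lambda_dX_dv\left[\cos^2\beta+\frac{g_1^2}{32\pi^2}\ln\frac{r_R}{r_H}\right]\approx8\times10^3\GeV^2 ,
\end{equation}
where the second term comes from the loop-induced hypercharge $D$-term. The mixing angle is about $10^{-3}$, and the induced scalar coupling is below $2\times10^{-6}$.

\paragraph{Kinetic equilibrium.}
A massless lepton of energy $\omega\ll m_\chi$ scatters isotropically on the LSP. The cross section is $G^2\omega^2/(2\pi)$ and the mean squared momentum transfer is $2\omega^2$. Equating the momentum diffusion rate to $3m_\chi T\gamma$ gives
\begin{equation}
\gamma=\frac{nG^2}{6\pi^3m_\chi T}\int_0^\infty\omega^6\,n_F(1-n_F)\,d\omega=\frac{31\pi^3}{252}\,\frac{nG^2T^6}{m_\chi},
\end{equation}
where $n_F$ is the Fermi distribution. The three neutrinos, $e_L$, $\mu_L$ and their antiparticles give $n=10$. With $H\approx1.2\times10^{-18}\,T^2/\mathrm{GeV}$ this is Eq.~\eqref{eq:gamma}.

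\paragraph{Parameters.}
The table shows three members of the family \eqref{eq:BM}. The scale $f$ and the masses are in TeV, $\Gamma_{\rm eff}$ is in keV and $|d_e|$ is in $10^{-30}\ecm$. The middle value of $\Omega h^2$ is the freeze-out estimate.

\begin{center}
\begin{tabular}{cccccccccc}
\toprule
$f$ & $\lambda_d$ & $X_d$ & $M_H$ & $M_R$ & $m_\phi$ & $10^3y$ & $\Gamma_{\rm eff}$ & $\Omega h^2$ & $|d_e|$\\
\midrule
23 & 0.638 & 10.4 & 31 & 104 & 2.7 & 2.02 & 3.19 & $<0.112$ & 3.1\\
34 & 0.525 & 12.6 & 38 & 126 & 2.7 & 1.37 & 1.48 & $\approx0.12$ & 2.1\\
40 & 0.484 & 13.7 & 41 & 137 & 2.7 & 1.16 & 1.08 & $>0.13$ & 1.8\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
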